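\documentclass[a4paper,12pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\newcommand{\extd}{\mathrm{d}}
\newcommand{\eff}{{\text{\tiny eff}}}
\newcommand{\R}{\mathbb{R}}

\title{\bf Warped Schwarzian theory with infinitely many chemical potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We compute the partition function of the warped Schwarzian theory with a separate chemical potential for each member of an infinite family of commuting charges on the vacuum orbit. At non-zero level these are the oscillator energies of the current and the KdV action variables of the Sugawara-subtracted stress tensor. We prove that they are independent and exponentially distributed at every temperature, so that the one-loop formula is exact mode by mode. The proof does not assume localization. It rests on the observation that the Schwarzian path integral, sampled at suitable random times, is exactly an ensemble of periodic Jacobi matrices. At level zero we give Darboux coordinates in which the full action is quadratic, and find the same formula on the steepest-descent cycle.}

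\begin{document}
\maketitle

\section{Introduction}

At low temperature the Sachdev-Ye-Kitaev (SYK) model reduces to the Schwarzian theory \cite{MS}, whose action generates rotations on a coadjoint orbit of the Virasoro group. A formal use of the Duistermaat-Heckman (DH) theorem then shows that its partition function is one-loop exact \cite{SW}. The complex SYK model has an additional phase mode \cite{Davison}, and the relevant group is Diff$(S^1)\ltimes C^\infty(S^1)$. Afshar \cite{Afshar} constructed the corresponding warped Schwarzian theory with all three cocycles $(c,\kappa,k)$. By the same localization argument he obtained
\begin{align}\label{Zold}
Z(\beta,\alpha)\propto\frac{e^{-S^{(0)}}}{\beta^2}\,,\qquad S^{(0)}=-\frac{\pi^2c}{6\beta}-2\pi i\alpha\kappa+\frac{k\beta}{4}\alpha^2\,,
\end{align}
where $i\alpha$ is the U(1) chemical potential.

This formula has since been applied to flat and AdS$_2$ dilaton gravity and extended to other orbits \cite{AGGV,GM1,GM2,AO}, and it has been rederived from a different symplectic form \cite{HHS}. More is known in the Virasoro sector. Bilocal correlators were found in \cite{MTV,KS,Yang}, and general orbits were treated in \cite{Maxfield}. Following \cite{BS}, the path integral was constructed as a measure in \cite{BLW}, where its total mass was computed. Its bilocal correlators were derived rigorously in \cite{Losev,Liouville}.

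The partition function \eqref{Zold} refers to a single circle action, while the orbit carries the action of an infinite-dimensional torus. Accordingly, for $k\neq0$ the full non-linear action splits into Poisson-commuting mode energies,
\begin{align}\label{split}
S=S^{(0)}+\sum_{n\geq2}E_n+\sum_{n\geq1}\tilde E_n\,.
\end{align}
Here $\tilde E_n$ is quadratic in the current, and $E_n$ is an integral over the $n$th spectral gap of a Hill operator built from the stress tensor. Our main result is that for $c_\eff\equiv c-24\kappa^2/k>0$ and all $\beta$ and $\alpha$,
\begin{align}\label{main}
\boxed{\;\int\mathcal Df\,\mathcal Dg\;e^{-S-\sum t_nE_n-\sum\tilde t_n\tilde E_n}\;\propto\;\frac{e^{-S^{(0)}}}{\beta^2}\prod_{n\geq2}\frac1{1+t_n}\prod_{n\geq1}\frac1{1+\tilde t_n}\;}
\end{align}
Any finite number of the $t_n,\tilde t_n$ may be switched on, with real parts larger than $-1$. The omitted constant depends only on the cocycles. Thus the mode energies are independent exponential variables of unit mean, however strong the coupling $\beta/c_\eff$ is, and \eqref{Zold} is the case $t=\tilde t=0$. To our knowledge this has not been established before, even for the ordinary Schwarzian theory.

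The charges themselves are known. They are the Flaschka-McLaughlin actions \cite{FM} adapted to the second Poisson bracket of KdV, on whose leaves Kappeler and Makarov constructed global action-angle variables \cite{KM}. Dymarsky, Kakkar, Pavlenko and Sugishita \cite{DKPS} used them, together with the Virasoro part of \eqref{split}, to study generalized Gibbs ensembles in a $1/c$ expansion. Alekseev, Chekeres and Youmans \cite{ACY} made the path integral Gaussian on hyperbolic and parabolic orbits by different coordinates, and conjectured that this can be done on the vacuum orbit. The analogous question for the Gibbs measure of the cubic Schr\"odinger equation was studied in \cite{MV}.

A formal change to action-angle variables, or a formal use of DH for the whole torus, suggests \eqref{main} but does not prove it. In the path integral $\log f'$ is a Brownian path, so the stress tensor lies in the Sobolev space $H^s$ only for $s<-3/2$. This is below the space $H^{-1}$ on which the Birkhoff coordinates of KdV are available \cite{KMT}, and the sums in \eqref{split} diverge. We avoid this problem by an exact reduction to finite dimensions.

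In section \ref{sec:charges} we define the charges. In section \ref{sec:measure} we specify the measure and reduce it to an ensemble of Jacobi matrices, which we write in action variables in section \ref{sec:lattice}. In section \ref{sec:Z} we prove \eqref{main}. We treat $k=0$ there separately, since it needs different charges and a choice of integration cycle. Section \ref{sec:thermo} contains thermodynamic consequences.

\section{Charges on the vacuum orbit}\label{sec:charges}

\subsection{Currents and action}

The fields obey $f(\tau+\beta)=f(\tau)+\beta$, $f'>0$ and $g(\tau+\beta)=g(\tau)$. In terms of
\begin{align}
F=e^{2\pi if/\beta}\,,\qquad u=\log F'\,,\qquad\tilde g=g+\alpha f\,,
\end{align}
the currents and the symplectic form of \cite{Afshar} are
\begin{align}
P&=\frac k2\tilde g'-\kappa u'\,,\qquad T=-\frac c{12}\{F;\tau\}+\frac k4\tilde g'^2-\kappa\,(u'\tilde g'-\tilde g'')\,,\label{TP}\\
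\omega&=\int_0^\beta\extd\tau\Big[-\frac c{24}\extd u\wedge\extd u'+\kappa\,\extd u\wedge\extd\tilde g'-\frac k4\extd\tilde g\wedge\extd\tilde g'\Big]\,,\label{omega}
\end{align}
with $\{F;\tau\}=u''-\frac12u'^2$. The action is $S=\int_0^\beta T\extd\tau$. Until section \ref{sec:zero} we assume $k\neq0$ and $c_\eff>0$. Then \eqref{TP} gives
\begin{align}\label{sugawara}
T=\frac{c_\eff}6\,q+\frac{P^2}k+\frac{2\kappa}kP'\,,\qquad q=-\frac12\{F;\tau\}\,,\qquad P=\frac k2g_\eff'\,.
\end{align}
The field $g_\eff=\tilde g-\frac{2\kappa}ku$ increases by $\alpha_\eff\beta$ over a period, where $\alpha_\eff=\alpha-\frac{4\pi i\kappa}{k\beta}$. In these variables $S^{(0)}=-\frac{\pi^2c_\eff}{6\beta}+\frac{k\beta}4\alpha_\eff^2$.

\subsection{Mode energies}

Consider Hill's equation $-\psi''+q\psi=\lambda\psi$. With $\varphi=\pi f/\beta$ and $\psi=\chi(\varphi)/\sqrt{\varphi'}$ it becomes
\begin{align}\label{hill}
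-\partial_\varphi^2\chi-\chi=\lambda\,\varphi'^{-2}\chi\,.
\end{align}
This equation has period $\pi$ and a positive continuous weight whenever $f$ is a $C^1$ diffeomorphism. Floquet theory \cite{Eastham} therefore applies even when $q$ is only a distribution.

Let $\Delta(\lambda)$ be the trace of the monodromy. The bands $|\Delta|\leq2$ are separated by gaps $G_1,G_2,\dots$, on which we set $\gamma=\operatorname{arccosh}|\Delta/2|$. At $\lambda=0$ the solutions $\cos\varphi$ and $\sin\varphi$ are both antiperiodic, with one zero per period. Hence $G_1$ is collapsed to the point $\lambda=0$, and the other gaps lie at $\lambda>0$. Writing $P=\sum P_ne^{-2\pi in\tau/\beta}$, we define
\begin{align}\label{charges}
J_n=\int_{G_n}\gamma\,\frac{\extd\lambda}\lambda\,,\qquad E_n=\frac{c_\eff}{3\beta}\,nJ_n\,,\qquad\tilde E_n=\frac{2\beta}kP_nP_{-n}\,.
\end{align}
Up to normalization the $J_n$ are the commuting actions of \cite{KM,DKPS}. They do not depend on the unit of time.

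We recall why \eqref{split} holds for smooth fields. The quasi-momentum $\theta$, defined by $\Delta=2\cos\theta$, maps the upper half plane into the first quadrant \cite{MO}. On the real axis $\operatorname{Im}\theta^2$ equals $2\pi n\gamma$ on $G_n$ and vanishes elsewhere. Together with the WKB asymptotics this gives
\begin{align}
\theta(\lambda)^2=\beta^2\lambda-\beta\int_0^\beta q\,\extd\tau+\sum_n2n\int_{G_n}\frac{\gamma(x)\,\extd x}{x-\lambda}\,.
\end{align}
Since $\theta(0)=\pi$, we find $\beta\int q\,\extd\tau=-\pi^2+2\sum nJ_n$. Inserting this in \eqref{sugawara} yields \eqref{split}.

\section{Measure}\label{sec:measure}

We define the path integral from the form \eqref{sugawara} of the action, in which the stabilizer is manifest. The factor $\mathcal Df\exp(-\frac{c_\eff}6\int q)$ is the Schwarzian measure. The integral over $g$ is done first, at fixed $f$, by time slicing. We will see in section \ref{sec:nonzero} that its value does not depend on $f$, so the main task is to find the law of the $J_n$ under the Schwarzian measure.

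\subsection{Schwarzian measure}

We use the time $s=6\tau/c_\eff$, with period $\ell=6\beta/c_\eff$, so that $E_n=2nJ_n/\ell$. A dot denotes $\partial_s$, and $[V,W]$ is the determinant of two plane vectors. The group SL$(2,\R)$ acts linearly on
\begin{align}
V(s)=\dot\varphi^{-1/2}(\cos\varphi,\sin\varphi)\,,\qquad V(s+\ell)=-V(s)\,.
\end{align}
The bilocal operator on a chord $e=(s,s')$ is $a_e=1/[V(s),V(s')]$. We take two results from the literature, which we state in these units.

\begin{itemize}
\item \emph{Existence and total mass} \cite{BLW}. Let $B$ be a standard Brownian bridge, let $\Theta$ be uniform on $[0,1]$, and put $\varphi(s)/\pi=\Theta+\int_0^{s/\ell}e^{\sqrt{2\ell}B}\big/\int_0^1e^{\sqrt{2\ell}B}$. Weighted by $\ell^{-1/2}\exp\int_0^\ell\dot\varphi^2\extd s$, the law of $\varphi$ is SL$(2,\R)$ invariant. Its quotient is the Schwarzian measure. With a suitable $\ell$-independent normalization its mass is
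\begin{align}\label{z}
z(\ell)=\frac{4\,e^{\pi^2/\ell}}{\sqrt\pi\,\ell^{3/2}}=\int_0^\infty\extd p\,\rho(p)\,e^{-\ell p^2}\,,\qquad\rho(p)=\frac8{\pi^2}\,p\sinh2\pi p\,.
\end{align}
\item \emph{Non-crossing correlators} (found in \cite{MTV}, proved in \cite{Losev}). For non-crossing chords and positive integers $d_e$, the integral of $\prod_ea_e^{d_e}$ is given by the following rules. Each face of the disk carries $\int_0^\infty\extd p\,\rho(p)e^{-\delta p^2}$, where $\delta$ is the length of circle bounding it. A chord between faces $p$ and $p'$ carries $\Gamma(\frac{d_e}2\pm ip\pm ip')/8\Gamma(d_e)$, with a product over the four signs.
\end{itemize}
Chords with common endpoints are included by continuity. Indeed, H\"older's inequality makes the products of bilocals uniformly integrable, and the momentum integral of a triangular face still converges exponentially at $\delta=0$.

We fix the gauge by inserting a continuous non-negative function of three values of $\varphi$ whose integral along each SL$(2,\R)$ orbit is one. The normalized measure then has a probability density $D_\ell$ with respect to the law of $(B,\Theta)$. This density is pointwise continuous in $\ell$, and hence continuous in $L^1$ by Scheff\'e's lemma.

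\subsection{Polygons}

Sampling $V$ at $N\geq3$ times $s_j$ gives a polygon. By this we mean a sequence with $V_{j+N}=-V_j$ and $[V_i,V_j]>0$ for $i<j<i+N$, taken modulo SL$(2,\R)$. These are Penner's decorated ideal polygons \cite{Penner}; a related discretization of the orbit appears in \cite{OT}. We set
\begin{align}\label{ab}
a_j=\frac1{[V_j,V_{j+1}]}\,,\quad b_j=a_{j-1}a_j[V_{j-1},V_{j+1}]\,,\quad A=\prod_{j=0}^{N-1}a_j\,,\quad H=\sum_{j=0}^{N-1}b_j\,.
\end{align}
All of these are positive. Triangulate the polygon by the diagonals from the vertex $0$. The $2N-3$ edge variables $a_e>0$ are free global coordinates, and we put $\extd\Omega=2^{2-N}\prod_e\extd\log a_e$.

For spacings $\delta_j=s_{j+1}-s_j$ the image of the Schwarzian measure is
\begin{align}\label{marginal}
e^{-H}\prod_{j=0}^{N-1}\Psi_{\delta_j}(a_j)\,\extd\Omega\,,\qquad\Psi_\delta(a)=\int_0^\infty\extd p\,\rho(p)\,e^{-\delta p^2}K_{2ip}(2a)\,,
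\end{align}
as in the boundary particle description \cite{KS,Yang}. Here $\Psi_\delta$ is the Hartman-Watson function, which is positive \cite{MY}. Its Kontorovich-Lebedev transform is $\int_0^\infty\Psi_\delta(a)K_{2ip}(2a)\frac{\extd a}a=e^{-\delta p^2}$.

To verify \eqref{marginal}, note that the Pl\"ucker identity splits $H$ into a sum over triangles of $\frac{aa'}{a''}+\frac{a'a''}a+\frac{a''a}{a'}$, where $a,a',a''$ are the edge variables. The classical Bessel integrals
\begin{align}
\frac12\,e^{-\frac{aa'}{a''}-\frac{a'a''}a-\frac{a''a}{a'}}&=\int_0^\infty\extd p\,\rho(p)K_{2ip}(2a)K_{2ip}(2a')K_{2ip}(2a'')\,,\\
\int_0^\infty\frac{\extd a}a\,a^dK_{2ip}(2a)K_{2ip'}(2a)&=\frac{\Gamma(\frac d2\pm ip\pm ip')}{8\Gamma(d)}\,,
\end{align}
of which the first is the inverse transform of Macdonald's product formula, show that the moments of \eqref{marginal} obey the rules above. The $d$th moment of any $a_e$ is at most a constant times $\Gamma(d/2)^4/\Gamma(d)=O(d!)$. The moments therefore determine the measure.

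\subsection{Random time slicing}

The weight $\prod\Psi_{\delta_j}(a_j)$ simplifies if the spacings are random. Let $M=N/\ell$, and take the $\delta_j$ to be independent copies of $\delta=\sum_{i\geq0}\mathbf e_i/(M+i)^2$, where the $\mathbf e_i$ are independent exponential variables of unit mean. We denote this average by a bar. Euler's product gives
\begin{align}\label{euler}
\overline{e^{-\delta p^2}}=\prod_{i\geq0}\Big(1+\frac{p^2}{(M+i)^2}\Big)^{-1}=\frac{|\Gamma(M+ip)|^2}{\Gamma(M)^2}=\int_0^\infty\frac{\extd a}a\,\frac{4a^{2M}}{\Gamma(M)^2}K_{2ip}(2a)\,.
\end{align}
The average commutes with the transform because $\Psi_\delta>0$ and $|K_{2ip}|\leq K_0$. The transform is injective, since $K_{2ip}(2a)=\int_0^\infty e^{-2a\cosh x}\cos(2px)\extd x$ makes it a Laplace transform followed by a Fourier transform. Hence $\overline{\Psi_\delta(a)}=4a^{2M}/\Gamma(M)^2$.

Now sample the Schwarzian measure of random period $\ell_N=\sum_j\delta_j$ at the times $s_j=\delta_0+\dots+\delta_{j-1}$. By \eqref{marginal} the result is exactly
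\begin{align}\label{gibbs}
\Big(\frac4{\Gamma(M)^2}\Big)^NA^{2M}e^{-H}\,\extd\Omega\,.
\end{align}
We write $\langle\cdot\rangle_N$ for normalized averages in this ensemble. Its mass is
\begin{align}\label{mass}
\overline{z(\ell_N)}=\int_0^\infty\extd p\,\rho(p)\Big|\frac{\Gamma(M+ip)}{\Gamma(M)}\Big|^{2N}\;\longrightarrow\;z(\ell)\qquad(N\to\infty)\,.
\end{align}
The limit follows by dominated convergence. By \eqref{euler} the last factor tends to $e^{-\ell p^2}$ and is bounded by $\exp[-\frac N2\min(p^2/M,p)]$.

We will need two concentration properties,
\begin{align}\label{conc}
b_{\max}/M\to2\quad\text{in }L^1\,,\qquad A^{1/N}/M\to1\quad\text{in probability}\,,
\end{align}
where $b_{\max}=\max_jb_j$. For the first, rescale a single $V_j$. This preserves $\extd\Omega$ and the other $b_i$, and multiplies $b_j$ and $A$ by the same factor. So $b_j$ has the Gamma density $\propto b^{2M-1}e^{-b}$, and Chernoff's bound applies. For the second, shift $M\to M+y/2N$ in \eqref{gibbs} and \eqref{mass}. This gives $\langle A^{y/N}\rangle_N=M^y(1+o(1))$, and we take $y=1,2$.

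\section{Action variables on the lattice}\label{sec:lattice}

\subsection{Jacobi operator}

By \eqref{ab}, both components of $V_j$ are annihilated by the periodic Jacobi operator
\begin{align}
(L\psi)_j=b_j\psi_j-a_j\psi_{j+1}-a_{j-1}\psi_{j-1}\,.
\end{align}
We refer to \cite{Teschl} for the standard theory of such operators. Given a solution of $L\psi=\lambda\psi$, define the vector $X_j$ by $\psi_j=[X_j,V_j]$ and $\psi_{j+1}=[X_j,V_{j+1}]$. The equation becomes
\begin{align}\label{step}
X_j=X_{j-1}+\lambda\,[V_j,X_{j-1}]\,V_j\,.
\end{align}
The discriminant $\Delta_N$ is minus the trace of $N$ such steps. Each step is the identity plus $\lambda$ times a traceless matrix, so $\Delta_N=-2+O(\lambda^2)$. As for any periodic Jacobi operator, $A\Delta_N=(-\lambda)^N+H(-\lambda)^{N-1}+\cdots$. Thus
\begin{align}\label{disc}
\Delta_N(\lambda)=-2+\sum_{j=2}^{N-1}r_j\lambda^j+\frac{(-\lambda)^N}A\,,\qquad H=(-1)^{N-1}A\,r_{N-1}\,,
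\end{align}
and the weight in \eqref{gibbs} depends only on $\Delta_N$. The spectrum $\Sigma=\Delta_N^{-1}[-2,2]$ has $N$ bands. In this section $G_n$, $\gamma$ and $J_n$, for $2\leq n\leq N-1$, are defined as in \eqref{charges} with $\Delta_N$ in place of $\Delta$.

Write $L=\mathsf b-\mathsf a$ in terms of its diagonal and hopping parts. Deleting the sites $i+N\mathbb Z$ leaves blocks with the positive null vector $[V_i,V_j]$, so these blocks are non-negative. Averaging over $i$ gives $(N-1)\mathsf b\geq(N-2)\mathsf a$. Conjugation by $(-1)^j$ gives the same inequality for $-\mathsf a$. Therefore
\begin{align}\label{hull}
\Sigma\subset I\equiv b_{\max}\Big[-\frac1{N-2}\,,\;2+\frac1{N-2}\Big]\,.
\end{align}
The half-width $R$ of $I$ satisfies $R\leq2b_{\max}\leq2H$.

\subsection{Jacobian}

We show that the image of $\extd\Omega$ is flat in the $J_n$. The method is separation of variables, as for the Toda lattice \cite{FM,HK}.

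Let $L'$ be the block of $L$ on the sites $1,\dots,N-1$. Denote its eigenvalues by $\xi_1<\dots<\xi_{N-1}$ and its unit eigenvectors by $e_i$, and put $\zeta_i=a_0|e_i(1)|$. For unconstrained $b_j\in\R$ and $a_j>0$, the ordered $\xi_i$ and the positive $\zeta_i$ are free global coordinates, and \cite{DE}
\begin{align}
\prod_{j=1}^{N-1}\extd b_j\,\extd\log a_{j-1}&=\prod_{i=1}^{N-1}\extd\xi_i\,\extd\log\zeta_i\,,\label{DE1}\\
|e_i(1)\,e_i(N-1)|&=\frac{a_1\cdots a_{N-2}}{\prod_{j\neq i}|\xi_j-\xi_i|}\,.\label{DE2}
\end{align}
In \eqref{DE1}, $a_0$ is the radial coordinate of the vector $\zeta$.

For a polygon $\xi_1=0$, with eigenvector $\psi_j=[V_0,V_j]$ and $\psi_1=1/a_0$. In terms of $y_j=\log(\psi_{j+1}/\psi_j)$ we have $\extd\Omega\propto\prod_{j=0}^{N-2}\extd\log a_j\prod_{j=1}^{N-2}\extd y_j$. To remove the constraint, add a constant $x$ to the diagonal of $L'$. By the Perron-Frobenius theorem, pairs of a polygon and a real number $x$ correspond bijectively to unconstrained data. Varying $L'\psi=0$ at fixed $a_0,\dots,a_{N-2}$ gives
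\begin{align}
\sum_{i\leq j}\psi_i^2\,\extd(b_i+x)=a_j\psi_j\psi_{j+1}\,\extd y_j+\sum_{i\leq j}\psi_i^2\,\extd x\,,
\end{align}
where the first term on the right is absent for $j=N-1$. This system is triangular, and so
\begin{align}
\Big|\frac{\partial(b+x)}{\partial(y,x)}\Big|=\frac{a_1\cdots a_{N-2}}{\psi_1\psi_{N-1}}\sum_i\psi_i^2=\xi_2\cdots\xi_{N-1}\,,
\end{align}
by \eqref{DE2}. Inserting this in \eqref{DE1} and cancelling $\extd x$, we obtain $\extd\Omega\propto\prod_{i\geq2}\extd\log\xi_i\prod_{i\geq1}\extd\log\zeta_i$.

Each $e_i$ extends to a Floquet solution of $L$ which vanishes at the sites $0$ and $N$. Since $e_i$ has $i-1$ sign changes, its multiplier is
\begin{align}
-\frac{a_{N-1}e_i(N-1)}{a_0\,e_i(1)}=(-1)^ie^{\eta_i}\,,\qquad e^{\eta_i}=\frac A{\zeta_i^2\prod_{j\neq i}|\xi_j-\xi_i|}\,,
\end{align}
and $\eta_1=0$. At fixed $\xi$, the map from $\log\zeta$ to $(\log A,\eta_2,\dots,\eta_{N-1})$ is an affine bijection with constant Jacobian. Hence
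\begin{align}\label{sov}
\extd\Omega\propto\extd\log A\prod_{i=2}^{N-1}\frac{\extd\xi_i}{\xi_i}\,\extd\eta_i\,,\qquad\Delta_N(\xi_i)=2(-1)^i\cosh\eta_i\,,
\end{align}
where $A>0$, $0<\xi_2<\dots<\xi_{N-1}$ and $\eta_i\in\R$ are free.

Fix $A$ and discard the null set on which one of $\eta_2,\dots,\eta_{N-1}$ vanishes. The coefficients $r$ in \eqref{disc} then fill the open set $U_A$ on which $(-1)^i\Delta_N(\xi_i)>2$ for some $0<\xi_2<\dots<\xi_{N-1}$. By Lagrange interpolation, $U_A$ is a continuous image of the set of all $(\xi,|\eta|)$, so it is connected. Counting sign changes shows that for $r\in U_A$ the first gap is collapsed to $0$, the gaps $G_2,\dots,G_{N-1}$ are open, and the allowed values of $\xi_i$ are exactly those in $G_i$.

We now trade $\eta$ for $r$ in \eqref{sov} and integrate over $\xi$. The $2^{N-2}$ choices of sign of $\eta$ contribute equally. The density of $r$ is therefore proportional to
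\begin{align}\label{period}
\int\frac{\det(\xi_i^{\,j-1})\prod_i\extd\xi_i}{\prod_i\sqrt{\Delta_N(\xi_i)^2-4}}=\det\Big(\int_{G_i}\frac{\lambda^{j-1}\extd\lambda}{\sqrt{\Delta_N^2-4}}\Big)=\Big|\det\frac{\partial J_i}{\partial r_j}\Big|>0\,,
\end{align}
with $2\leq i,j\leq N-1$. We used that the Vandermonde determinant is positive and that $\gamma$ vanishes at the ends of each gap. So $r\mapsto J$ is a local diffeomorphism, and the measure is locally $\extd\log A\prod\extd J_n$ up to a constant.

\subsection{Frequencies}

Next we study $\nu_n=\partial H/\partial J_n$ at fixed $A$. Let $Y=\sqrt{\Delta_N^2-4}$ be the branch which is analytic off $\Sigma$ and behaves as $\Delta_N$ at infinity. The density of states $m$ is a probability measure on $\Sigma$ which gives mass $1/N$ to each band. It satisfies
\begin{align}\label{thouless}
\frac{\Delta_N'}{NY}=\int\frac{\extd m(x)}{\lambda-x}\,,\qquad\frac{\gamma(\lambda)}N=\int\log|\lambda-x|\,\extd m(x)-\frac{\log A}N\,.
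\end{align}
The second formula extends $\gamma/N$ to the Green function of $\Sigma$ with pole at infinity.

By \eqref{period} there is a unique real polynomial $Q$ of degree $N$ such that
\begin{align}\label{Q}
Q(0)=0\,,\qquad\frac Q{NY}=1+O(\lambda^{-2})\,,\qquad\int_{G_n}\frac QY\,\extd\lambda=0\quad(2\leq n\leq N-1)\,.
\end{align}
The ratio $v=Q/\Delta_N'$ is regular on $\Sigma$. Cauchy's formula gives $Q/NY=1+\int v\,\extd m/(\lambda-x)$, and hence $\int v\,\extd m=0$. Consider the real part of its primitive,
\begin{align}\label{Phi}
\Phi(\lambda)=\operatorname{Re}\lambda-\int x\,\extd m(x)+\int v(x)\log|\lambda-x|\,\extd m(x)\,.
\end{align}
It is constant on each band, where $Q/Y$ is imaginary, and by \eqref{Q} these constants agree. Integrating against $m$ and using \eqref{thouless} shows that $\Phi=0$ on $\Sigma$.

Let $h$ be continuous on the Riemann sphere and harmonic off $\Sigma$. Green's identity, applied to $h$ with $\gamma$ and with $\Phi$, gives
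\begin{align}\label{green}
h(\lambda)=\int h\,\extd m+\frac1\lambda\int h\,v\,\extd m+O(\lambda^{-2})\,,\qquad\lambda\to+\infty\,.
\end{align}
We need three properties of $v$.

\begin{itemize}
\item \emph{It determines the frequencies.} For a variation of $r$, take $h=\operatorname{Re}\int_\infty^\lambda\delta\Delta_N\,\extd\lambda/(\lambda Y)$. The integrand is bounded near $0$ and imaginary on $\Sigma$. So $h$ is single valued, and constant on each component of $\Sigma$. Since $\delta\gamma=\delta\Delta_N/Y$ on the gaps, $h$ increases by $\delta J_n$ across $G_n$. At infinity $h=\delta H/\lambda+\cdots$ by \eqref{disc}. Comparing with \eqref{green} and using $\int v\,\extd m=0$, we find
\begin{align}\label{nu}
\nu_n=-\int_{\Sigma_n}v\,\extd m\,,
\end{align}
where $\Sigma_n$ is the union of the lowest $n$ bands.

\item \emph{It is bounded by $R$ on $\Sigma$.} Take any continuous $h\geq0$ on $\Sigma$ and extend it harmonically. The expansion \eqref{green} also holds for the interval $I$, with $m$ replaced by its arcsine law and $v$ by the signed distance from its centre. Comparing the two expansions gives $|\int hv\,\extd m|\leq R\int h\,\extd m$. Thus
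\begin{align}\label{bound}
|v|\leq R\quad\text{on }\Sigma\,,\qquad|\nu_n|\leq nR/N\,.
\end{align}

\item \emph{It is increasing on $\Sigma$.} For real $v_0$, the function $(Q-v_0\Delta_N')/Y$ has zero integral over each open gap, so it has a zero $x_n\in G_n$. The polynomial $(Q-v_0\Delta_N')/\lambda$ has degree $N-1$, which leaves one more real zero $x_*$. If $\lambda_n\in G_n$ are the critical points of $\Delta_N$, then
\begin{align}
v(x)-v_0=(x-x_*)\prod_{n=2}^{N-1}\frac{x-x_n}{x-\lambda_n}\,.
\end{align}
Each ratio is positive on $\Sigma$, so there $v-v_0$ has the sign of $x-x_*$. As $v_0$ is arbitrary, $v$ is increasing.
\end{itemize}

\subsection{Range of the actions}

We claim that $r\mapsto J$ maps $U_A$ diffeomorphically onto $(0,\infty)^{N-2}$. It is a local diffeomorphism from a connected set to a convex one. It therefore suffices to show that the lift of a line segment stays in a compact subset of $U_A$.

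Along the lift $|\extd H|\leq2H\sum|\extd J_n|$ by \eqref{bound}, so $H$ stays bounded. By \eqref{hull} the zeros of $\Delta_N$ stay bounded, and hence so does $r$. The open gaps stay away from $0$, because $\Delta_N(0)=-2$ while $\Delta_N>2$ on $G_2$. Each $J_n$ is bounded below on the segment, so $(-1)^n\Delta_N(\lambda_n)-2$ is also bounded below by a positive number. Every limit point of the lift thus lies in $U_A$, which proves the claim.

We conclude that at fixed $A$ the ensemble \eqref{gibbs} gives the actions the exact law
\begin{align}\label{lawN}
\text{const}\times e^{-H(J,A)}\prod_{n=2}^{N-1}\extd J_n\,,\qquad0<J_n<\infty\,.
\end{align}

\section{Partition function}\label{sec:Z}

\subsection{Virasoro sector}

The function $H$ in \eqref{lawN} is not linear in the actions. We first show that it becomes linear in each of them as $N\to\infty$, in the sense that for fixed $n$
\begin{align}\label{L1}
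\big\langle\,|\nu_n-2n/\ell|\,\big\rangle_N\to0\,.
\end{align}
By \eqref{bound} and \eqref{conc}, $\nu_n$ is uniformly integrable. It is therefore enough to prove $\nu_n\to2n/\ell$ along any sequence of polygons for which both limits in \eqref{conc} hold.

Measure $\lambda$, $v$, $\Phi$ and $R$ in units of $M$. Then $I\to[0,4]$ and $R\to2$. The difference between $\gamma/N$ and the Green function of $I$ is non-negative and harmonic outside $I$. Its value at infinity tends to zero, by \eqref{thouless} and because $[0,4]$ has unit capacity. Harnack's inequality shows that $\gamma/N$ converges off $[0,4]$ to the Green function $\gamma_0$ of that interval. Hence $m$ converges weakly to the arcsine law $m_0$ on $[0,4]$.

On the circle $|\lambda|=10$ we have $|\Phi|\leq C\gamma/N$ with $C$ independent of $N$, by \eqref{Phi} and \eqref{bound}. Both sides vanish on $\Sigma$, so the maximum principle extends this bound to the interior. Take any weak limit point of the bounded measures $v\,\extd m$. The corresponding limit of $\Phi$ is harmonic off $[0,4]$ and equals $\operatorname{Re}\lambda+O(1)$ at infinity. It is bounded by $C\gamma_0$ near $[0,4]$, so it vanishes there. It must then be $\operatorname{Re}\sqrt{\lambda(\lambda-4)}$, which means that
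\begin{align}
v\,\extd m\to(x-2)\,\extd m_0\qquad\text{weakly}\,.
\end{align}

Fix $\epsilon>0$. For large $N$ the set $\Sigma\cap\{x\leq\epsilon\}$ contains $\Sigma_n$, and the mean of $v$ over it tends to a number below $\epsilon-2$. Since $v$ is increasing, its mean over $\Sigma_n$ is no larger. That mean is also at least $-R$, so it tends to $-2$. Restoring the units in \eqref{nu} gives $\nu_n=\frac{nM}N(2+o(1))\to2n/\ell$, and \eqref{L1} follows.

Now let $t>0$, and let $\mathcal O$ be a function of the actions other than $J_n$ with $|\mathcal O|\leq1$. Integrate the $J_n$-derivative of $(1-e^{-tJ_n})\,\mathcal O\,e^{-H}$ over the range in \eqref{lawN}. There is no boundary term at $J_n=0$, because $H>0$. There is none at infinity, because the function and its derivative are integrable. Hence
\begin{align}
t\,\big\langle e^{-tJ_n}\mathcal O\big\rangle_N=\big\langle\nu_n(1-e^{-tJ_n})\,\mathcal O\big\rangle_N\,.
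\end{align}
By \eqref{L1} we may replace $\nu_n$ by $2n/\ell$ up to $o(1)$. Applying this to one action after another gives, for finitely many $t_n\geq0$,
\begin{align}\label{latticelimit}
\Big\langle\exp\Big(-\sum_nt_n\frac{2nJ_n}\ell\Big)\Big\rangle_N\to\prod_n\frac1{1+t_n}\,.
\end{align}

It remains to identify this limit with the continuum average. By construction, a polygon of the normalized ensemble \eqref{gibbs} is obtained by sampling a path of period $\ell_N$. The variables $(\delta_j;B,\Theta)$ have joint density $z(\ell_N)D_{\ell_N}/\overline{z(\ell_N)}$ relative to their product law.

The spacing $\delta$ has mean $1/M+O(M^{-2})$ and variance $O(M^{-3})$. Kolmogorov's inequality then gives $\max_{j\leq N}|s_j-j/M|\to0$ in probability, and in particular $\ell_N\to\ell$. By \eqref{mass}, Scheff\'e's lemma and the continuity of $D_\ell$, the joint density differs from $D_\ell$ by $o(1)$ in $L^1$. Up to a vanishing error we may thus build the polygon and a Schwarzian path $V$ of period $\ell$ from the same $(B,\Theta)$. With this coupling $\max_j|V_j-V(j/M)|\to0$ in probability.

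After the substitution $\lambda\to\lambda/M$, the recursion \eqref{step} is the Euler scheme with step $1/M$ for
\begin{align}
\dot X=\lambda\,[V,X]\,V\,.
\end{align}
This is equation \eqref{hill}, in the time $s$, for $\chi=[X,(\cos\varphi,\sin\varphi)]$. Its coefficients are continuous, so $\Delta_N(\lambda/M)\to\Delta(\lambda)$ locally uniformly, in probability. In both problems $J_n$ is the integral of $\lambda^{-1}\operatorname{arccosh}\max(1,|\Delta|/2)$ between the $(n-1)$th and the $n$th positive zero of the discriminant. These zeros are simple, and they converge by Hurwitz's theorem. So the lattice actions converge to the continuum ones, and \eqref{latticelimit} becomes
\begin{align}\label{vir}
\Big\langle e^{-\sum_{n\geq2}t_nE_n}\Big\rangle_{\text{\tiny Sch}}=\prod_{n\geq2}\frac1{1+t_n}\,.
\end{align}
The $E_n$ are therefore independent exponential variables of unit mean under the Schwarzian measure. This in turn extends \eqref{vir} to $\operatorname{Re}t_n>-1$.

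\subsection{Warped theory with non-zero level}\label{sec:nonzero}

We take $g$ imaginary for $k<0$, as in \cite{Afshar}, and real for $k>0$. Slice the circle at $\tau_j=j\varepsilon$ with $\varepsilon=\beta/N$, and fix the U(1) by $g(0)=0$. Put
\begin{align}
x_j=g_\eff(\tau_{j+1})-g_\eff(\tau_j)\,,\qquad P_n=\frac k{2\beta}\sum_{j=0}^{N-1}x_j\,e^{2\pi inj/N}\,.
\end{align}
The sliced action is $\frac k{4\varepsilon}\sum x_j^2=\frac\beta k\sum_{n\bmod N}P_nP_{-n}$, with $P_0=k\alpha_\eff/2$.

For $\kappa\neq0$ the field $g_\eff$ does not obey the reality condition of $g$, as was stressed in \cite{Afshar}. At fixed $f$, however, $g_\eff(\tau_j)-g_\eff(0)-\alpha_\eff\tau_j$ differs from $g(\tau_j)$ by a finite complex constant. A convergent Gaussian integral is unchanged by such shifts. Once $N$ exceeds twice the largest $n$ with $\tilde t_n\neq0$, we therefore have
\begin{align}
\Big(\frac{|k|}{4\pi\varepsilon}\Big)^{\frac N2}\int\prod_{j=1}^{N-1}|\extd g(\tau_j)|\;e^{-\frac k{4\varepsilon}\sum x_j^2-\sum\tilde t_n\tilde E_n}=\sqrt{\frac{|k|}{4\pi\beta}}\;\frac{e^{-k\beta\alpha_\eff^2/4}}{\prod_{n\geq1}(1+\tilde t_n)}\,.
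\end{align}
This depends neither on $N$ nor on $f$. Multiplying by \eqref{z} and \eqref{vir}, we obtain
\begin{align}\label{final}
Z(\beta,\alpha;t,\tilde t)=\frac{2\sqrt{|k|}}\pi\Big(\frac{c_\eff}6\Big)^{\frac32}\,\frac{e^{-S^{(0)}}}{\beta^2}\prod_{n\geq2}\frac1{1+t_n}\prod_{n\geq1}\frac1{1+\tilde t_n}\,,
\end{align}
which proves \eqref{main}.

\subsection{Twisted theory at level zero}\label{sec:zero}

For $k=0$ and real $\kappa\neq0$ the charges \eqref{charges} do not exist, but the action can be made quadratic directly. Define
\begin{align}
\hat g=\tilde g-\frac c{24\kappa}u\,,\qquad W=\frac{\hat g'}{F'}\,.
\end{align}
The pair $(F,W)$ plays the role of the null coordinates in the particle description of flat space dilaton gravity \cite{GM1}. Equations \eqref{TP} and \eqref{omega} and the quasi-periodicity of $\hat g$ become
\begin{align}
S=\kappa\int F'W'\extd\tau\,,\qquad\omega=\kappa\int\extd F'\wedge\extd W\,\extd\tau\,,\qquad\int F'W\extd\tau=\alpha\beta-\frac{\pi ic}{12\kappa}\,.
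\end{align}
The complexified stabilizer acts by $(F,W)\to(\Lambda F,W/\Lambda)$ and by constant shifts of $F$, $W$ and $\hat g$.

Expand $F$ and $W$ in the modes $e^{2\pi in\tau/\beta}$. For real $f$ the harmonic extension of $F$ to the disk has positive Jacobian, by the Rad\'o-Kneser-Choquet theorem \cite{Duren}. At the origin this says $|F_1|>|F_{-1}|$, so $F_1\neq0$. The invariants
\begin{align}
z_n=F_n/F_1\,,\qquad w_n=F_1W_{-n}\,,\qquad n\neq0,1\,,
\end{align}
are thus defined for all fields. They determine the fields up to the stabilizer, because the constraint $2\pi i\sum nF_nW_{-n}=\alpha\beta-\frac{\pi ic}{12\kappa}$ fixes $F_1W_{-1}$. The same constraint removes the terms with $\extd\log F_1$ from $\omega$. Using it in $S=\frac{4\pi^2\kappa}\beta\sum n^2F_nW_{-n}$ as well, we find without approximation
\begin{align}
\omega=2\pi i\kappa\sum_{n\neq0,1}n\,\extd z_n\wedge\extd w_n\,,\qquad S=S^{(0)}+\sum_{n\neq0,1}\hat E_n\,,\qquad\hat E_n=\frac{4\pi^2\kappa}\beta n(n-1)z_nw_n\,.
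\end{align}

The original action is linear in $g$, so its integral is not absolutely convergent and a cycle has to be chosen. We take the steepest-descent cycle $w_n=\operatorname{sgn}(\kappa)\bar z_n$ of the vacuum saddle in these coordinates. Since $n(n-1)>0$, every $\hat E_n$ is non-negative on it. With the symplectic measure, each mode contributes a constant times $\beta/|n-1|$. Inserting $e^{-\sum t_n\hat E_n}$ and regularizing the $t$-independent product by the zeta function gives
\begin{align}
Z^{(k=0)}(\beta,\alpha;t)\propto\frac{e^{-S^{(0)}}}{\beta^2}\prod_{n\neq0,1}\frac1{1+t_n}\,.
\end{align}
The frequencies $|n-1|$ run over $2,3,\dots$ for $n<0$ and over $1,2,\dots$ for $n>1$. These are the two towers of \eqref{main}. We make no claim about other cycles.

\section{Thermodynamics}\label{sec:thermo}

Equation \eqref{final} is an exact equipartition law. For $k\neq0$,
\begin{align}
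\langle E_n\rangle=\langle\tilde E_n\rangle=1\,,\qquad\langle E_nE_{n'}\rangle_c=\langle\tilde E_n\tilde E_{n'}\rangle_c=\delta_{nn'}\,,
\end{align}
and every connected correlator involving two different charges vanishes. There are no perturbative or non-perturbative corrections in $\beta/c_\eff$. For $\kappa=0$ this applies to the effective action of the complex SYK model.

The joint law also solves theories which are not one-loop exact. If we add to the action a function $\mathcal V$ of finitely many charges which is bounded below, then
\begin{align}
\frac{Z_{\mathcal V}}Z=\int_0^\infty\prod_n\extd E_n\,e^{-E_n}\prod_n\extd\tilde E_n\,e^{-\tilde E_n}\;e^{-\mathcal V(E,\tilde E)}\,,
\end{align}
where the products run over the charges that appear in $\mathcal V$.

Finally, \eqref{vir} describes a single typical configuration. Almost surely all gaps $G_n$ with $n\geq2$ are open, and the strong law of large numbers gives
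\begin{align}
\lim_{n\to\infty}\frac1n\sum_{j=2}^nj\int_{G_j}\gamma\,\frac{\extd\lambda}\lambda=\frac{3\beta}{c-24\kappa^2/k}\,.
\end{align}
The twist enters \eqref{Zold} only through a temperature-independent factor, but it changes the Hill spectrum of almost every configuration.

We have not constructed the angles conjugate to the $J_n$ on the support of the measure. Doing so would turn \eqref{vir} into a Gaussian parametrization of the whole measure, of the kind sought in \cite{ACY}.

\begin{thebibliography}{99}
\bibitem{MS} J.~Maldacena and D.~Stanford, \emph{Remarks on the Sachdev-Ye-Kitaev model}, arXiv:1604.07818.
\bibitem{SW} D.~Stanford and E.~Witten, \emph{Fermionic localization of the Schwarzian theory}, arXiv:1703.04612.
\bibitem{Davison} R.~A.~Davison, W.~Fu, A.~Georges, Y.~Gu, K.~Jensen and S.~Sachdev, \emph{Thermoelectric transport in disordered metals without quasiparticles}, arXiv:1612.00849.
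\bibitem{Afshar} H.~R.~Afshar, \emph{Warped Schwarzian theory}, JHEP {\bf 02} (2020) 126, arXiv:1908.08089.
\bibitem{AGGV} H.~Afshar, H.~A.~Gonz\'alez, D.~Grumiller and D.~Vassilevich, \emph{Flat space holography and complex SYK}, arXiv:1911.05739.
\bibitem{GM1} V.~Godet and C.~Marteau, \emph{New boundary conditions for AdS$_2$}, arXiv:2005.08999.
\bibitem{GM2} V.~Godet and C.~Marteau, \emph{From black holes to baby universes in CGHS gravity}, arXiv:2103.13422.
\bibitem{AO} H.~Afshar and B.~Oblak, \emph{Flat JT gravity and the BMS-Schwarzian}, arXiv:2112.14609.
\bibitem{HHS} M.~Harksen, D.~Hidalgo and W.~Sybesma, \emph{Quantum fluctuations and Newton-Cartan geometry for non-relativistic de Sitter space}, arXiv:2604.07449.
\bibitem{MTV} T.~G.~Mertens, G.~J.~Turiaci and H.~L.~Verlinde, \emph{Solving the Schwarzian via the conformal bootstrap}, arXiv:1705.08408.
\bibitem{KS} A.~Kitaev and S.~J.~Suh, \emph{Statistical mechanics of a two-dimensional black hole}, arXiv:1808.07032.
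\bibitem{Yang} Z.~Yang, \emph{The quantum gravity dynamics of near extremal black holes}, arXiv:1809.08647.
\bibitem{Maxfield} H.~Maxfield, \emph{A menagerie of Schwarzians: coadjoint orbits of Virasoro and near-dS$_2$ quantum gravity}, arXiv:2603.18154.
\bibitem{BS} V.~V.~Belokurov and E.~T.~Shavgulidze, \emph{Exact solution of the Schwarzian theory}, Phys. Rev. D {\bf 96} (2017) 101701.
\bibitem{BLW} R.~Bauerschmidt, I.~Losev and P.~Wildemann, \emph{Probabilistic definition of the Schwarzian field theory}, arXiv:2406.17068.
\bibitem{Losev} I.~Losev, \emph{Probabilistic correlation functions of the Schwarzian field theory}, arXiv:2406.17071.
\bibitem{Liouville} \emph{Double scaling limit of Liouville CFT to Virasoro orbital measure}, arXiv:2612.29688.
\bibitem{FM} H.~Flaschka and D.~W.~McLaughlin, \emph{Canonically conjugate variables for the Korteweg-de Vries equation and the Toda lattice with periodic boundary conditions}, Prog. Theor. Phys. {\bf 55} (1976) 438.
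\bibitem{KM} T.~Kappeler and M.~Makarov, \emph{On action-angle variables for the second Poisson bracket of KdV}, Commun. Math. Phys. {\bf 214} (2000) 651.
\bibitem{DKPS} A.~Dymarsky, A.~Kakkar, K.~Pavlenko and S.~Sugishita, \emph{Spectrum of quantum KdV hierarchy in the semiclassical limit}, arXiv:2208.01062.
\bibitem{ACY} A.~Alekseev, O.~Chekeres and D.~R.~Youmans, \emph{Towards bosonization of Virasoro coadjoint orbits}, arXiv:2210.15233.
\bibitem{MV} H.~P.~McKean and K.~L.~Vaninsky, \emph{Cubic Schr\"odinger: the petit canonical ensemble in action-angle variables}, Comm. Pure Appl. Math. {\bf 50} (1997) 593.
\bibitem{KMT} T.~Kappeler, C.~M\"ohr and P.~Topalov, \emph{Birkhoff coordinates for KdV on phase spaces of distributions}, Selecta Math. {\bf 11} (2005) 37.
\bibitem{Eastham} M.~S.~P.~Eastham, \emph{The spectral theory of periodic differential equations}, Scottish Academic Press (1973).
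\bibitem{MO} V.~A.~Marchenko and I.~V.~Ostrovskii, \emph{A characterization of the spectrum of Hill's operator}, Math. USSR Sbornik {\bf 26} (1975) 493.
\bibitem{Penner} R.~C.~Penner, \emph{The decorated Teichm\"uller space of punctured surfaces}, Commun. Math. Phys. {\bf 113} (1987) 299.
\bibitem{OT} V.~Ovsienko and S.~Tabachnikov, \emph{Coxeter's frieze patterns and discretization of the Virasoro orbit}, arXiv:1312.3021.
\bibitem{MY} H.~Matsumoto and M.~Yor, \emph{Exponential functionals of Brownian motion, I}, Probab. Surveys {\bf 2} (2005) 312.
\bibitem{Teschl} G.~Teschl, \emph{Jacobi operators and completely integrable nonlinear lattices}, AMS (2000).
\bibitem{HK} A.~Henrici and T.~Kappeler, \emph{Global action-angle variables for the periodic Toda lattice}, arXiv:0802.4032.
\bibitem{DE} I.~Dumitriu and A.~Edelman, \emph{Matrix models for beta ensembles}, J. Math. Phys. {\bf 43} (2002) 5830.
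\bibitem{Duren} P.~Duren, \emph{Harmonic mappings in the plane}, Cambridge University Press (2004).
\end{thebibliography}

\end{document}
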